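\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\puiseux}{\{\!\{t\}\!\}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tropR}{\trop_{\cR^+}}
\newcommand{\tropC}{\trop_{\cC^+}}

\title[Short Proofs for Symmetric Determinantal Varieties]{Short Proofs for Real and Positive Tropicalizations of Symmetric Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

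\begin{document}

\begin{abstract}
Al Ahmadieh, Cai, and Yu proved that symmetric matrices of rank two, and those of corank one, have the same tropicalization over real and complex Puiseux series, and that the two positive tropicalizations agree in the first case but not in the second. We give short, self-contained proofs. In rank two the lifts come from explicit formulas, and Zwick's theorem on symmetric tropical rank two is a consequence. We also correct a finer criterion in corank one.
\end{abstract}
\maketitle

\section{Introduction}

Write $\cC=\CC\puiseux$ and $\cR=\RR\puiseux$ for the complex and the real Puiseux series, and $\val(a)$ for the least exponent in a nonzero series $a$. Let $\cC^+$ consist of the series whose leading coefficient is a positive real number, and put $\cR^+=\cR\cap\cC^+$. The field $\cC$ is algebraically closed, and $\cR$ is real closed with $\cR^+$ as its set of positive elements. A variety $X\subset\cC^N$ has four tropicalizations
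\[
\trop_\cK(X)=\overline{\{\val(x)\mid x\in X\cap(\cK\setminus\{0\})^N\}}\subset\RR^N,
\qquad \cK=\cC,\ \cR,\ \cC^+,\ \cR^+,
\]
called \textit{complex}, \textit{real}, \textit{positive}, and \textit{really positive}. The last two go back to Speyer and Williams~\cite{SW}. The inclusions $\trop_\cR(X)\subseteq\trop_\cC(X)$ and $\tropR(X)\subseteq\tropC(X)$ always hold, and the question is when they are equalities.

For matrices of low rank, the subject began with Develin, Santos, and Sturmfels~\cite{DSS}, who showed that a matrix of tropical rank two lifts to a matrix of rank two. Zwick~\cite{Zwick} proved the symmetric analogue over the complex series. These two tropical varieties are described by bicolored trees in~\cite{MY} and~\cite{CLY}. Positive parts in the nonsymmetric case were studied by Ardila~\cite{Ardila} and by Brandenburg, Loho, and Sinn~\cite{BLS}.

Al Ahmadieh, Cai, and Yu~\cite{ACY} answered the question in rank two and in corank one. Their main result is recorded in Table~\ref{tab:results}. For real symmetric lifts of rank two they follow Zwick's proof, which cuts the matrix into blocks, lifts the blocks, and glues the lifts by solving a quadratic equation. For positive lifts they classify the symmetric caterpillar trees and treat each type. In corank one they use the known vertices and edges of the Newton polytope of the symmetric determinant, together with a lifting lemma of Vinzant~\cite{Vinzant}.

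Here we prove the whole table without these tools. The equalities in its symmetric rows come from three observations.
\begin{itemize}
\item After one scaling, a matrix of symmetric tropical rank two is $(\val(x_i+x_j))$, for real series $x_i$ that can be read off from its entries.
\item A symmetric matrix of Barvinok rank two factors tropically as $C^\top\odot S\odot C$, where $S$ is one of its principal $2\times2$ submatrices.
\item A singular matrix can be scaled to have a kernel vector of zeros and ones. Its real part is then singular too.
\end{itemize}
For the one negative answer we keep the example and the determinantal identity used in~\cite{ACY}. That identity and the above properties of $\cC$ and $\cR$ are the only results we quote. Other borrowed ideas are credited where they appear.

The paper~\cite{ACY} also states a finer criterion for the really positive part in corank one. It needs a correction when certain minors have ties, and we supply one at the end of Section~\ref{sec:symcorank}. All statement numbers from~\cite{ACY}, and all our comments on it, refer to the arXiv version of September 2024.

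\begin{table}[h]
\def\arraystretch{1.4}
\centering
\caption{The main result of \cite{ACY}, and where it is proved below}
\label{tab:results}
\begin{tabular}{|c|c|c|}
\hline
 & $\trop_\cR=\trop_\cC$ & $\tropR=\tropC$\\ \hline
rank 2 & Yes (Theorem~\ref{thm:rk2real}) & Yes (Theorem~\ref{thm:rk2pos})\\ \hline
symmetric rank 2 & Yes (Theorem~\ref{thm:symreal}) & Yes (Theorem~\ref{thm:sympos})\\ \hline
singular & Yes (Theorem~\ref{thm:singreal}) & Yes (Theorem~\ref{thm:singpos})\\ \hline
symmetric singular & Yes (Theorem~\ref{thm:symsingreal}) & No for $n\ge4$ (Theorem~\ref{thm:differ})\\ \hline
\end{tabular}
\end{table}

\section{Rank 2}

Throughout, $d,n\ge2$, and $\cM^r_{d,n}$ is the variety of $d\times n$ matrices over $\cC$ of rank at most $r$. A \textit{lift} of a real matrix $A=(a_{ij})$ is a matrix $M$ with $\val(M)=A$. One example is $t^A=(t^{a_{ij}})$.

For a square matrix $A$, the \textit{weight} of a permutation $\sigma$ is $\sum_i a_{i\sigma(i)}$, and $\sigma$ is \textit{optimal} if its weight is least. We call $A$ \textit{tropically singular} if it has at least two optimal permutations, and \textit{sign-singular} if it has optimal permutations of both signs. If $A$ has a singular lift $M$, then the optimal terms of $\det M$ must cancel in leading order. So $A$ is tropically singular, and it is sign-singular if $M$ has entries in $\cC^+$. Both conditions are closed, so they also hold on the corresponding tropicalizations. We refer to this as the \textit{cancellation argument}.

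A matrix has \textit{tropical rank} at most two if all its $3\times3$ submatrices are tropically singular. It has \textit{Barvinok rank} at most two if it equals $B\odot C$ where $B$ has two columns. Here $(B\odot C)_{ij}=\min_k(b_{ik}+c_{kj})$.

To \textit{scale} a matrix is to add constants to its rows and columns. This preserves the optimal permutations of every submatrix, and it corresponds to multiplying the rows and columns of a lift by powers of $t$. When constructing lifts we take all entries to be rational. This loses nothing: prescribing the optimal permutations of submatrices imposes linear equations and inequalities with integer coefficients, and the rational solutions of such a system are dense among all solutions.

\begin{lemma}\label{lem:walk}
Let $A$ be a nonnegative matrix of tropical rank at most two, with a zero in every row and every column. Then for all rows $i,k$ and columns $j,l$,
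\begin{equation}\label{eq:walk}
a_{ij}\ge\min(a_{il},a_{kl},a_{kj}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a_{il},a_{kl},a_{kj}$ all exceed $a_{ij}$. Then they are positive, $i\ne k$, and $j\ne l$. A zero of row $k$ therefore lies in a third column, and a zero of column $l$ lies in a third row. We obtain a submatrix
\[
\begin{pmatrix} a_{ij}&a_{il}&*\\ a_{kj}&a_{kl}&0\\ {*}&0&*\end{pmatrix}.
\]
Exactly one permutation avoids $a_{il},a_{kl},a_{kj}$, and its weight is $a_{ij}$. All others are heavier, so the submatrix is not tropically singular, a contradiction.
\end{proof}

The next theorem is \cite[Theorem~6.5]{DSS}. We include a proof because it is the model for the symmetric case.

\begin{theorem}\label{thm:rk2real}
Both $\trop_\cR(\cM^2_{d,n})$ and $\trop_\cC(\cM^2_{d,n})$ equal the set of matrices of tropical rank at most two.
\end{theorem}

\begin{proof}
By the cancellation argument, it suffices to lift a matrix $A$ of tropical rank at most two over $\cR$. Subtract the row minima and then the column minima, so that \eqref{eq:walk} holds. For each value $h$ among the entries, form the bipartite graph that joins row $i$ to column $j$ when $a_{ij}>h$. By \eqref{eq:walk} the ends of a walk of length three are adjacent, and by induction so are the ends of any walk of odd length. Hence $a_{ij}>h$ exactly when row $i$ and column $j$ lie in the same component.

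Number the components, and let $b_i(h)$ and $c_j(h)$ be the numbers of those containing row $i$ and column $j$. Put $x_i=\sum_h b_i(h)t^h$ and $y_j=\sum_h c_j(h)t^h$. The coefficient of $t^h$ in $x_i-y_j$ vanishes exactly when $h<a_{ij}$. So $(x_i-y_j)$ is a real lift of $A$, and its rank is at most two.
\end{proof}

The linear space of matrices $(x_i-y_j)$, and condition \eqref{eq:walk} for its tropicalization, appear in the work of Draisma and Postinghel \cite[Section~6]{DP}. Lifting one level at a time follows the description of Bergman fans by flags of flats, due to Ardila and Klivans~\cite{AK}.

We turn to the positive parts. It is known that Barvinok rank two is detected by $3\times3$ submatrices \cite[Proposition~6.1]{DSS}. We prove a signed form of this fact directly.

\begin{lemma}\label{lem:twocolumns}
If every $3\times3$ submatrix of $A$ is sign-singular, then $A=B\odot C$ where $B$ consists of two columns of $A$.
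\end{lemma}

\begin{proof}
Choose rows $p,q$ and columns $r,s$ to maximize $\delta=a_{pr}+a_{qs}-a_{ps}-a_{qr}$. Scaling affects neither these quantities nor the statement, so assume that row $p$ and column $r$ are zero. Then $a_{qs}=\delta$, and $|a_{ij}|\le\delta$ for all $i,j$ by maximality. If $\delta=0$ then $A=0$ and we are done, so let $\delta>0$.

Fix $i,j$. Rows $p,q,i$ and columns $r,s,j$ form the matrix
\[
\begin{pmatrix}0&0&0\\0&\delta&y\\0&x&z\end{pmatrix},
\qquad x=a_{is},\quad y=a_{qj},\quad z=a_{ij}.
\]
It is sign-singular, trivially so if a row or column is repeated. Equating the least odd weight with the least even weight gives
\[
\min(z,\ \delta,\ x+y)=\min(\delta+z,\ x,\ y).
\]
Maximality gives $z\le\delta$ and $\delta+z-x-y\le\delta$, so the left side is $z$. Since $\delta>0$, it follows that $z=\min(x,y)$. Thus $a_{ij}=\min(a_{ir}+a_{qj},\,a_{is})$ for all $i,j$, which is a factorization through columns $r$ and $s$.
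\end{proof}

\begin{theorem}[{\cite[Theorem~2.3]{ACY}; see also \cite{Ardila,BLS}}]\label{thm:rk2pos}
For a $d\times n$ matrix $A$ the following are equivalent:
\begin{enumerate}
\item $A\in\tropR(\cM^2_{d,n})$;
\item $A\in\tropC(\cM^2_{d,n})$;
\item every $3\times3$ submatrix of $A$ is sign-singular;
\item $A$ has Barvinok rank at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) is the cancellation argument, and (3)$\Rightarrow$(4) is Lemma~\ref{lem:twocolumns}. For (4)$\Rightarrow$(1), write $A=B\odot C$, where by continuity we may take $B$ and $C$ rational. Sums of positive series have no cancellation, so $t^Bt^C$ is a lift of $A$ over $\cR^+$ of rank at most two.
\end{proof}

\section{Symmetric Rank 2}

Let $\cS^r_n$ be the variety of symmetric matrices in $\cM^r_{n,n}$. A \textit{symmetric scaling} replaces $a_{ij}$ by $a_{ij}+u_i+u_j$ for some $u\in\RR^n$.

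In the determinant of a symmetric matrix of variables $x_{ij}=x_{ji}$, a permutation $\sigma$ contributes the monomial $x^\sigma=\prod_i x_{i\sigma(i)}$. Two permutations give the same monomial exactly when they differ by reversing cycles, and then they have the same sign. So in the cancellation argument for a symmetric lift, at least two different monomials must be optimal. A symmetric matrix has \textit{symmetric tropical rank} at most two if it has tropical rank at most two and each principal $3\times3$ submatrix has at least two optimal monomials.

\begin{lemma}\label{lem:scaling}
A matrix $A$ of symmetric tropical rank at most two has a symmetric scaling that satisfies \eqref{eq:walk} and also
\begin{equation}\label{eq:loops}
a_{ij}\ge\min(a_{ii},a_{jj})\quad\text{for all }i,j.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\delta_{ij}=a_{ii}+a_{jj}-2a_{ij}$ are unchanged by symmetric scaling. Choose $p,q$, possibly equal, with $\delta_{pq}$ maximal. Then $\delta_{pq}\ge0$. Visit each index once, starting with $p$ and then $q$. On visiting $i$, scale row and column $i$ so that the least entry $a_{ij}$, with $j$ equal to $i$ or visited earlier, is zero. Later steps do not change these entries. So in the end $A$ is nonnegative with a zero in every row and column, and \eqref{eq:walk} holds by Lemma~\ref{lem:walk}. Moreover $a_{pp}=0$, $\min(a_{pq},a_{qq})=0$, and $a_{qq}-2a_{pq}=\delta_{pq}\ge0$. Hence $a_{pq}=0$ and $a_{qq}=\delta_{pq}$.

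Suppose that $a_{ij}<\min(a_{ii},a_{jj})$, so that $a_{ii},a_{jj}>0$ and $p,i,j$ are distinct. The inequality $\delta_{iq}\le\delta_{pq}$ says that $a_{ii}\le2a_{iq}$. Thus $a_{iq}>0$, and likewise $a_{jq}>0$. By \eqref{eq:walk},
\[
a_{ij}\ge\min(a_{ii},a_{qi},a_{qj})>0
\qquad\text{and}\qquad
0=a_{pq}\ge\min(a_{pi},a_{ii},a_{iq}).
\]
So $a_{pi}=0$, and likewise $a_{pj}=0$. The principal submatrix on $p,i,j$ is therefore
\[
\begin{pmatrix}0&0&0\\0&a_{ii}&a_{ij}\\0&a_{ij}&a_{jj}\end{pmatrix}.
\]
Its five monomials have weights $a_{ij}$, $2a_{ij}$, $a_{ii}$, $a_{jj}$, and $a_{ii}+a_{jj}$. Only the first is optimal, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3 and Corollary~3.4]{ACY}; over $\cC$, \cite{Zwick}}]\label{thm:symreal}
Both $\trop_\cR(\cS^2_n)$ and $\trop_\cC(\cS^2_n)$ equal the set of matrices of symmetric tropical rank at most two.
\end{theorem}

\begin{proof}
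By the cancellation argument and Lemma~\ref{lem:scaling}, it suffices to find a real symmetric lift of rank at most two for a symmetric matrix $A$ satisfying \eqref{eq:walk} and \eqref{eq:loops}. For each value $h$ among the entries, let $G_h$ be the graph on $\{1,\dots,n\}$, with loops allowed, in which $ij$ is an edge when $a_{ij}>h$. By \eqref{eq:walk}, the ends of any walk of odd length are adjacent. So each bipartite component is a complete bipartite graph or a single vertex. Every other vertex lies on a closed walk of odd length and therefore has a loop. By \eqref{eq:loops}, any two vertices with loops are adjacent.

Number the bipartite components $1,2,\dots$. Set $c_i(h)=m$ on one side of the $m$-th component and $c_i(h)=-m$ on the other side, and set $c_i(h)=0$ at the vertices with loops. Then for all $i,j$, equal or not,
\[
c_i(h)+c_j(h)=0\iff h<a_{ij}.
\]
Hence the real series $x_i=\sum_h c_i(h)t^h$ satisfy $\val(x_i+x_j)=a_{ij}$. The matrix $(x_i+x_j)$ is symmetric and has rank at most two.
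\end{proof}

The analogue in rank one is immediate: if all $2\times2$ submatrices of $A$ are tropically singular, then $t^A$ has rank one. So the theorem also holds for rank exactly two, which is how \cite[Theorem~3.3]{ACY} is phrased.

\begin{example}
For
\[
A=\begin{pmatrix}0&2&1\\2&0&0\\1&0&0\end{pmatrix},
\]
the graph $G_0$ has edges $12$ and $13$, the graph $G_1$ has the edge $12$, and $G_2$ has no edges. The proof gives $x_1=1+t+t^2$, $x_2=-1-t+2t^2$, and $x_3=-1+2t+3t^2$.
\end{example}

\begin{theorem}[{\cite[Theorem~3.5 and Corollary~3.6]{ACY}}]\label{thm:sympos}
Both $\tropR(\cS^2_n)$ and $\tropC(\cS^2_n)$ equal the set of symmetric matrices of Barvinok rank at most two. This is also the set of symmetric matrices whose $3\times3$ submatrices are all sign-singular.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rk2pos}, the two descriptions give the same set, and this set contains $\tropC(\cS^2_n)$. Let $A$ belong to it. By Lemma~\ref{lem:twocolumns} we have $A=B\odot C$, where $B$ consists of two columns $r,s$ of $A$. Let $S$ be the principal submatrix of $A$ on $r,s$. Since $A$ is symmetric, rows $r,s$ of the equation $A=B\odot C$ read $B^\top=S\odot C$. Therefore
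\[
A=C^\top\odot S\odot C,
\]
and $(t^C)^\top\, t^S\, t^C$ is a symmetric lift of $A$ over $\cR^+$ of rank at most two.
\end{proof}

The passage from $B\odot C$ to $C^\top\odot S\odot C$ is the tropical version of an argument for nonnegative matrices given by Kokol Bukov\v{s}ek and \v{S}migoc \cite[Section~2]{KS}.

\section{Singular matrices}

The two proofs in this section are chosen so that they carry over to symmetric matrices.

\begin{theorem}[{\cite[Theorem~4.1]{ACY}}]\label{thm:singpos}
Both $\tropR(\cM^{n-1}_{n,n})$ and $\tropC(\cM^{n-1}_{n,n})$ equal the set of sign-singular matrices.
\end{theorem}

\begin{proof}
By the cancellation argument, it suffices to find a singular lift over $\cR^+$ of a sign-singular matrix $A$. Let $\sigma$ be optimal, of weight $w$. Let $N_\sigma$ have entries $t^{a_{ij}}$ where $j=\sigma(i)$ and $\varepsilon t^{a_{ij}}$ elsewhere, for a small real number $\varepsilon>0$. The leading term of $\det N_\sigma$ is $(\sgn\sigma+O(\varepsilon))t^w$, so $\det N_\sigma$ has the sign of $\sigma$.

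Take optimal permutations $\sigma,\tau$ of opposite signs. Since $\cR$ is real closed, the polynomial $\det((1-\lambda)N_\sigma+\lambda N_\tau)$ has a root $\lambda\in\cR$ with $0<\lambda<1$. The resulting matrix is a lift of $A$ over $\cR^+$, because its $(i,j)$ entry lies between two positive series of valuation $a_{ij}$.
\end{proof}

\begin{theorem}[{\cite[Corollary~4.2]{ACY}}]\label{thm:singreal}
We have $\trop_\cR(\cM^{n-1}_{n,n})=\trop_\cC(\cM^{n-1}_{n,n})$.
\end{theorem}

\begin{proof}
Let $M$ be a lift of $A$ over $\cC$, and let $Mv=0$ with $v\ne0$. Let $D$ be the diagonal matrix with entries $d_i=v_i$ if $v_i\neq0$ and $d_i=1$ otherwise. Then $DMD$ annihilates the nonzero vector $e=D^{-1}v\in\{0,1\}^n$. Choose $\zeta\in\CC\setminus\{0\}$ so that no entry of $\zeta DMD$ has a purely imaginary leading coefficient. This excludes only finitely many real lines in $\CC$. Take real parts, coefficient by coefficient:
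\[
N=\operatorname{Re}(\zeta DMD).
\]
Then $Ne=0$ and $\val(N)=\val(DMD)$. Dividing row $i$ and column $i$ of $N$ by $t^{\val(d_i)}$, for each $i$, gives a singular lift of $A$ over $\cR$.
\end{proof}

Moving the kernel vector to a fixed position, so that singularity becomes a linear condition, is the idea behind tropical discriminants~\cite{DFS} and their real version~\cite{Tabera}.

\section{Symmetric Corank 1}\label{sec:symcorank}

\begin{theorem}[{\cite[Theorem~5.6]{ACY}}]\label{thm:symsingreal}
We have $\trop_\cR(\cS^{n-1}_n)=\trop_\cC(\cS^{n-1}_n)$.
\end{theorem}

\begin{proof}
Every step in the proof of Theorem~\ref{thm:singreal} preserves symmetry.
\end{proof}

From now on all matrices and lifts are symmetric, and we abbreviate $Z_n=\tropR(\cS^{n-1}_n)$. Let $M_i$ be $M$ without row and column $i$, and let $M_{ij}$ be $M$ without rows and columns $i,j$. For symmetric $M$ and $i\neq j$, the Desnanot--Jacobi identity~\cite{Dodgson} states that
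\begin{equation}\label{eq:DJ}
\det M\,\det M_{ij}=\det M_i\,\det M_j-L^2,
\end{equation}
where $L$ is the minor that omits row $i$ and column $j$. Its use for this problem comes from \cite[Lemma~3.1]{ACY}.

The \textit{graph} of a permutation $\sigma$ has the edges $\{i,\sigma(i)\}$. A permutation that uses only these edges acts on each cycle of $\sigma$ as that cycle, as its reverse, or, if the length is even, as one of its perfect matchings. Call $\sigma$ \textit{reduced} if it has no cycle of even length at least four.

If $\sigma$ has a cycle of length $2k\ge4$, we can \textit{split} that cycle, replacing it by either of its two perfect matchings. The resulting permutations $\sigma',\sigma''$ satisfy
\[
x^{\sigma'}x^{\sigma''}=(x^\sigma)^2
\qquad\text{and}\qquad
\sgn\sigma'=\sgn\sigma''=(-1)^{k+1}\sgn\sigma .
\]
So splitting preserves optimality, and it changes the sign exactly when the length is divisible by four. We say that $A$ is of \textit{square type} if its optimal monomials are exactly $x^\sigma,x^{\sigma'},x^{\sigma''}$, for some $\sigma$ and some cycle of $\sigma$ whose length is divisible by four.

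\begin{lemma}\label{lem:sign}
Let $A\notin Z_n$ be rational, and let $\sigma$ be reduced and optimal. Then $\det M$ has the sign of $\sigma$ for every lift $M$ of $A$ over $\cR^+$. Consequently, every matrix with reduced optimal permutations of both signs lies in $Z_n$.
\end{lemma}

\begin{proof}
Let $N$ have entries $t^{a_{ij}}$ on the graph of $\sigma$ and $\varepsilon t^{a_{ij}}$ elsewhere. The permutations that avoid $\varepsilon$ arise from $\sigma$ by reversing cycles, so $\det N$ has the sign of $\sigma$ for small real $\varepsilon>0$. As in Theorem~\ref{thm:singpos}, the segment from $N$ to $M$ consists of lifts of $A$ over $\cR^+$. None of them is singular, so the determinant has constant sign along the segment.
\end{proof}

\begin{lemma}\label{lem:square}
Let $A$ be rational and of square type, and let $i,j$ be adjacent on its cycle. Lift all entries except $a_{ij}=a_{ji}$ to $\cR^+$ in any way. Then the remaining entry can be chosen in $\cC^+$ to give a singular lift $M$ of $A$. It lies in $\cR^+$ if $\det M_i\det M_j\ge0$.
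\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the products of the variables along the two perfect matchings of the cycle. The three optimal terms of the determinant sum to $(P-Q)^2$ times a term in the other variables. Write the missing entry as $zt^{a_{ij}}$, and let $w$ be the optimal weight. Then $t^{-w}\det M$ is a quadratic polynomial in $z$ whose coefficients have nonnegative valuation. At $t=0$ it becomes $c(z-\rho)^2$, for real numbers $c\ne0$ and $\rho>0$. By the quadratic formula, both of its roots in $\cC$ have leading term $\rho$. This proves the first claim.

The minors $\det M_i$, $\det M_j$, $\det M_{ij}$ do not involve $z$. The last is nonzero, since the coefficient of $z^2$ in $\det M$ is $-t^{2a_{ij}}\det M_{ij}$. By \eqref{eq:DJ}, the polynomial $L\in\cR[z]$ therefore has degree one, and the roots satisfy $L^2=\det M_i\det M_j$. If the right side is nonnegative, they lie in $\cR$.
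\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{ACY}}]\label{thm:Cplus}
A symmetric matrix $A$ lies in $\tropC(\cS^{n-1}_n)$ if and only if it is sign-singular. If, in addition, no optimal permutation has a cycle of length divisible by four, then $A\in Z_n$.
\end{theorem}

\begin{proof}
Necessity is the cancellation argument, so let $A$ be sign-singular. If no optimal permutation has a cycle of length divisible by four, then splitting produces reduced optimal permutations of both signs, and $A\in Z_n$ by Lemma~\ref{lem:sign}.

Otherwise take an optimal permutation with such a cycle, and split all its other cycles of even length at least four. Call the result $\sigma$. Adding a rational $\eta>0$ to every entry of $A$ outside the graph of $\sigma$ gives a matrix of square type, which lies in $\tropC(\cS^{n-1}_n)$ by Lemma~\ref{lem:square}. Now let $\eta\to0$.
\end{proof}

In \cite{ACY} the condition is that the optimal face of the Newton polytope of the determinant contains an edge with monomials of both signs. This is equivalent. In the second case of the proof, $\sigma'$ and $\sigma''$ span such an edge. In the first case the reduced permutations give vertices of both signs, and the graph of the face is connected.

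\begin{theorem}\label{thm:differ}
We have $\tropR(\cS^{n-1}_n)=\tropC(\cS^{n-1}_n)$ if and only if $n\le3$.
\end{theorem}

\begin{proof}
For $n\le3$ this follows from Theorem~\ref{thm:Cplus}. For $n\ge4$, take the matrix
\[
\begin{pmatrix}2&0&1&0\\0&2&0&2\\1&0&2&0\\0&2&0&1\end{pmatrix}
\]
of \cite[Example~5.4]{ACY}, and extend it to an $n\times n$ matrix $A$ whose new entries are $0$ on the diagonal and $2$ elsewhere. The permutations $(1\,2\,3\,4)$ and $(1\,2)(3\,4)$ have weight zero and opposite signs, so $A\in\tropC(\cS^{n-1}_n)$.

The only optimal permutation of $A_1$ is $(2\,3)$, which is odd. Those of $A_2$ are $(1\,3\,4)$ and its inverse, which are even. The same holds for all matrices near $A$. Any lift $M$ over $\cR^+$ of such a matrix has $\det M_1\det M_2<0$, so it is nonsingular by \eqref{eq:DJ}. Hence $A\notin Z_n$.
\end{proof}

This completes the proof of Table~\ref{tab:results}. We finish with the finer description of $Z_n$. The proof of \cite[Theorem~5.5]{ACY} considers matrices whose optimal monomials lie on one edge of the Newton polytope. Theorem~\ref{thm:Cplus} decides whether such a matrix lies in $Z_n$, unless an optimal $\sigma$ has a cycle of length divisible by four. In that case the matrix is of square type. Indeed, a variable on the cycle has exponents $0,1,2$ in the three monomials given by $\sigma$ and its splittings, so no further monomial lies on their line.

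\begin{theorem}\label{thm:Rplus}
Let $A$ be of square type, and let $i,j$ be any pair adjacent on its cycle. Then $A\in Z_n$ if and only if at least one of the following holds:
\begin{enumerate}
\item $A_i$ and $A_j$ have reduced optimal permutations of the same sign;
\item $A_i$ or $A_j$ lies in $Z_{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (2) holds, say for $A_i$. Choose a rational $A'$ near $A$ such that $A'_i$ has a singular lift over $\cR^+$. Adjust $a'_{ij}$ slightly so that $\sigma'$ and $\sigma''$ have equal weight again. This leaves $A'_i$ unchanged and makes $A'$ of square type. Lemma~\ref{lem:square}, applied with $\det M_i=0$, gives $A'\in Z_n$. Hence $A\in Z_n$.

Suppose (2) fails. Then it fails for every rational $A'$ near $A$. By Lemma~\ref{lem:sign}, for each lift $M$ of $A'$ over $\cR^+$, the minors $\det M_i$ and $\det M_j$ have the signs of the reduced optimal permutations of $A'_i$ and $A'_j$. These permutations are also optimal for $A_i$ and $A_j$, and by the same lemma each of $A_i,A_j$ has reduced optimal permutations of only one sign. If (1) fails, then $\det M_i\det M_j<0$ for all such $M$, and $A\notin Z_n$ by \eqref{eq:DJ}. If (1) holds, then the product is positive. Taking $A'$ of square type, we get $A\in Z_n$ from Lemma~\ref{lem:square}.
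\end{proof}

When neither $A_i$ nor $A_j$ is sign-singular, (2) cannot occur, and (1) is the criterion of \cite[Theorem~5.5]{ACY}. That criterion is stated for all matrices, and it involves only the optimal monomials of $A$ and of the submatrices $A_i$. The next example shows that these data do not always determine the answer.

\begin{example}
For $(b,c)=(3,4)$ or $(4,3)$, let
\[
A=\begin{pmatrix}1&0&4&0&4\\0&b&0&c&1\\4&0&4&0&4\\0&c&0&4&1\\4&1&4&1&0\end{pmatrix}.
\]
The optimal weights of $A,A_1,\dots,A_5$ are at most $2$, so their optimal permutations are the same for both choices of $(b,c)$. The matrix $A$ is of square type with cycle $(1\,2\,3\,4)$, and $A_1$ is of square type with cycle $(2\,3\,4\,5)$. The reduced optimal permutations of $A_1$ are even, while the only optimal permutation of $A_2$ is $(3\,4)$. By Theorem~\ref{thm:Rplus}, $A\in Z_5$ if and only if $A_1\in Z_4$.

Now apply the theorem to $A_1$ and the pair $4,5$. On the indices $2,3,5$ the only optimal permutation is $(2\,3)$. On the indices $2,3,4$ the only optimal monomial is that of $(3\,4)$ if $b=3$, and that of $(2\,3\,4)$ if $c=3$. So $A\in Z_5$ for $(b,c)=(3,4)$, but not for $(b,c)=(4,3)$.
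\end{example}

\begin{remark}
There is also a less explicit description of $Z_n$ that holds for every matrix, in the spirit of \cite{AKW,Tabera}. We have $A\in Z_n$ if and only if there are a symmetric scaling $B$ of $A$ and a nonzero $e\in\{0,\pm1\}^n$ with the following property. For each entry $h$ of $B$, some symmetric $N_h\in\RR^{n\times n}$ with $N_he=0$ is positive where $b_{ij}\le h$ and zero elsewhere.

This condition defines a finite union of closed rational polyhedral cones, so it suffices to compare it with the existence of lifts for rational matrices. Given the $N_h$, the sum $\sum_hN_ht^h$ is a singular lift of $B$ over $\cR^+$. Conversely, scale a singular lift over $\cR^+$ as in Theorem~\ref{thm:singreal}, using $|v_i|$ in place of $v_i$ for a kernel vector $v$ over $\cR$. The result annihilates such a vector $e$. Let $B$ be its valuation. Its coefficient of $t^h$ annihilates $e$, is positive where $b_{ij}=h$, and is zero where $b_{ij}>h$. Working in increasing order of $h$, we obtain $N_h$ by adding to this coefficient a large multiple of the preceding matrix, if there is one.
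\end{remark}

\end{document}
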